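# Quark-lepton symmetry, baryon asymmetry and the inverse neutrino hierarchy

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study thermal leptogenesis when the Dirac neutrino masses equal the up quark masses and the light spectrum is inverted. Success is controlled by a threshold $\theta_*$, close to the Cabibbo angle, for the mixing between the Dirac neutrino and charged lepton matrices. Below it we bound the baryon asymmetry for all phases and find it too small. Above it the heavy mass matrix can be offdiagonal. We solve the density matrix equations for that case in closed form, with an explicit error bound, and obtain the observed asymmetry for a lightest neutrino mass of 5–10 meV. For mixing up to the Cabibbo angle, neutrinoless double beta decay must then have $|M_{ee}|\simeq 16$–$24$ meV.

## I. Introduction

The heavy neutrinos of the seesaw mechanism [1] can generate the baryon asymmetry $Y_B$ through their decays [2]. If the Dirac neutrino matrix $M_\nu$ resembles the up quark matrix, the light mass matrix $M_L$ essentially fixes the heavy one, $M_R$. The observed value $Y_B=8.7\times10^{-11}$ then constrains the element $M_{ee}$ measured in neutrinoless double beta decay.

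Falcone [3] argued from orders of magnitude that this quark-lepton symmetry requires a roughly offdiagonal $M_R$. He found such a form for the normal but not the inverse hierarchy, and predicted $M_{ee}\sim10^{-4}$–$10^{-3}$ eV. Akhmedov, Frigerio and Smirnov [4] showed that leptogenesis can succeed where the two lighter heavy neutrinos cross in mass. They also noticed that a Cabibbo rotation may permit this crossing in the inverse hierarchy, with $|M_{ee}|\lesssim(1\text{–}2)\times10^{-2}$ eV.

Later work has concentrated on decays of the second heavy neutrino [5,6]. The latest scans [7,8] find no solution with inverse hierarchy when the Dirac mixing is CKM-like, and conclude that the scenario predicts normal ordering. They leave out the crossing, which Ref. [7] regards as unsuccessful.

Here we treat both forms of $M_R$ analytically for the inverse hierarchy. Let $\theta$ be the Dirac mixing angle and $m_3\le10$ meV the lightest mass. For all oscillation parameters in their $3\sigma$ ranges, and within the kinetic equations stated below, we show the following.

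- **(a)** If $\theta$ lies below the threshold $\theta_*$ of Eq. (4) by more than about one degree, then $|Y_B|\le3.5\times10^{-11}$ for all phases.
- **(b)** If $\theta\ge\theta_*$, with $12^\circ\le\theta\le20^\circ$ and $m_3\ge5$ meV, there are phases and an explicit $M_R$ that give the observed $Y_B$.
- **(c)** Every successful solution has $15.9\text{ meV}\le|M_{ee}|\le m_2\sin2\theta+1$ meV.

Section II derives the threshold and section III gives the two forms of $M_R$. Section IV solves the kinetic equations. Section V establishes (a)–(c), and section VI discusses their meaning and limits.

## II. The effective neutrino mass matrix

In the basis of diagonal charged leptons, write $M_L=UD_LU^T$ and $M_\nu=V^\dagger\,\mathrm{diag}(m_u,m_c,m_t)\,U_R$. As in [4,8] we take $(m_u,m_c,m_t)=(1\text{ MeV},400\text{ MeV},100\text{ GeV})$. Define

$$W=VU,\qquad \widehat M=VM_LV^T=WD_LW^T. \tag{1}$$

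Unless stated otherwise, $V$ is a rotation in the $e$–$\mu$ plane by an angle $\theta\le20^\circ$, with arbitrary phases.

We use $m_2^2-m_1^2=75\text{ meV}^2$, $m_2^2-m_3^2=2483\text{ meV}^2$ and $0<m_3\le10$ meV, so that $\sum m_i\le0.111$ eV. The Dirac phase $\delta$ is arbitrary, and the angles cover the $3\sigma$ ranges quoted in [8]:

$$32.5^\circ\le\theta_{12}\le35.1^\circ,\qquad 8.3^\circ\le\theta_{13}\le9.0^\circ,\qquad 41.5^\circ\le\theta_{23}\le49.9^\circ. \tag{2}$$

The triangle inequality gives

$$|\widehat M_{11}|\ge F\equiv m_1|W_{11}|^2-m_2|W_{12}|^2-m_3|W_{13}|^2=(VQV^\dagger)_{11},$$

where $Q=U\,\mathrm{diag}(m_1,-m_2,-m_3)\,U^\dagger$ does not depend on the Majorana phases. With $f=m_1c_{12}^2-m_2s_{12}^2$ and $g=(m_1+m_2)s_{12}c_{12}$,

$$Q_{ee}=c_{13}^2f-s_{13}^2m_3,\qquad |Q_{e\mu}|=c_{13}\,|gc_{23}+(f+m_3)s_{13}s_{23}e^{i\delta}|,$$

$$Q_{\mu\mu}=(m_1-m_2-f)c_{23}^2+fs_{13}^2s_{23}^2+gs_{13}\sin2\theta_{23}\cos\delta-m_3c_{13}^2s_{23}^2 .$$

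Minimizing $F$ over the phase of $V_{1\mu}$ gives

$$F_{\min}(\theta)=Q_{ee}\cos^2\theta-|Q_{e\mu}|\sin2\theta+Q_{\mu\mu}\sin^2\theta. \tag{3}$$

This function decreases by about 1 meV per degree, and it vanishes at

$$\tan\theta_*=\frac{Q_{ee}}{|Q_{e\mu}|+\sqrt{|Q_{e\mu}|^2-Q_{ee}Q_{\mu\mu}}}. \tag{4}$$

For $m_1=m_2$ and $m_3=s_{13}=0$ this reduces to $\tan\theta_*=\tan(45^\circ-\theta_{12})/c_{23}$, a form of quark-lepton complementarity. The table gives two examples with $m_3=9$ meV and $s_{13}=0.15$. The first is close to the best fit.

| $s_{12}^2$ | $s_{23}^2$ | $\delta$ | $Q_{ee},\ \lvert Q_{e\mu}\rvert,\ Q_{\mu\mu}$ (meV) | $\theta_*$ |
|---|---|---|---|---|
| 0.31 | 0.55 | $270^\circ$ | $18.1,\ 31.0,\ -13.4$ | $15.4^\circ$ |
| 0.32 | 0.45 | $330^\circ$ | $17.1,\ 36.7,\ -7.9$ | $12.8^\circ$ |

The maximum of $F$ over the phase is positive for $\theta\le20^\circ$. Hence for $\theta\ge\theta_*$ we can choose that phase so that $F=0$. We then choose the Majorana phases so that $W_{12}^2$ and $W_{13}^2$ are antiparallel to $W_{11}^2$. With these *crossing phases*, $\widehat M_{11}=0$.

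The element $\widehat M_{11}$ also limits $M_{ee}$. Let $n$ be the unit vector of electron flavor and $r$ the first row of $V$, rephased so that $r_e=\cos\theta$. Put $\zeta^2=\cos2\theta$. Then

$$M_{ee}-\zeta^2r^TM_Lr=(n-\zeta r)^TM_L(n+\zeta r),\qquad |n-\zeta r|\,|n+\zeta r|=\sin2\theta .$$

Since $Q_{ee}\ge15.9$ meV in the ranges (2), we obtain

$$15.9\text{ meV}\le|M_{ee}|\le m_2\sin2\theta+|\widehat M_{11}|. \tag{5}$$

## III. Seesaw mechanism

### A. Nearly diagonal form

Put $X=\widehat M^{-1}$ and $u=(-\widehat M_{12}/\widehat M_{11},\,1,\,0)^T$. Let $m''=u^T\widehat Mu$, so that $|m''|=m_1m_2m_3|X_{33}|/|\widehat M_{11}|$. Away from crossings the heavy masses are [4,6]

$$M_1=\frac{m_u^2}{|\widehat M_{11}|},\qquad M_2=\frac{m_c^2}{|m''|},\qquad M_3=m_t^2|X_{33}|. \tag{6}$$

The second heavy neutrino couples to the flavor direction $V^\dagger\widehat Mu$. The third couples to $V^\dagger e_3$, where $e_3=(0,0,1)^T$. The decay parameter of the second is

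$$K_2=\frac{|\widehat Mu|^2}{|m''|\,m_*},\qquad m_*=1.08\text{ meV}.$$

### B. Offdiagonal form

Now let $\widehat M_{11}=0$, and define

$$\hat b=\Big(0,\ 1,\ \frac{\widehat M_{13}}{\widehat M_{12}}\Big)^T,\qquad \hat a=\Big(1,\ \frac{\widehat M_{22}}{2\widehat M_{12}},\ \frac{\widehat M_{23}}{\widehat M_{12}}-\frac{\widehat M_{22}\widehat M_{13}}{2\widehat M_{12}^2}\Big)^T .$$

Comparing entries and determinants shows that

$$\widehat M=\widehat M_{12}(\hat a\hat b^T+\hat b\hat a^T)+m'e_3e_3^T,\qquad m'=-\det\widehat M/\widehat M_{12}^2. \tag{7}$$

We therefore take

$$M_\nu=(a,\,b,\,c),\qquad M_R=\begin{pmatrix}\Delta M/2&M&0\\ M&\Delta M/2&0\\0&0&M_3\end{pmatrix}, \tag{8}$$

with $M=m_um_c/|\widehat M_{12}|$ and $M_3=m_t^2/|m'|$. Up to phases, the columns are $a=m_uV^\dagger\hat a$, $b=m_cV^\dagger\hat b$ and $c=m_tV^\dagger e_3$.

The seesaw formula fixes the phase of $c$ and the sum of the phases of $a$ and $b$. We use the remaining phase to make $a^\dagger b$ imaginary, with either sign.

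The matrix $VM_\nu$ is triangular. So $M_\nu$ has the required masses and mixing $V$, up to relative corrections of order $m_u^2/m_c^2$ and $m_c^2/m_t^2$. For $\Delta M=0$ the matrices (8) reproduce $M_L$ exactly. The splittings used below change it by less than $0.01$ meV.

The two lighter states have masses $M\mp\Delta M/2$ and Dirac columns $h_1=i(a-b)/\sqrt2$, $h_2=(a+b)/\sqrt2$. Their common width is

$$\Gamma=\frac{M(|a|^2+|b|^2)}{16\pi v^2},\qquad v=174\text{ GeV}.$$

We describe the pair by

$$y=\frac{\Delta M}{\Gamma},\qquad K=\frac{|a|^2+|b|^2}{2Mm_*},\qquad (A_\alpha,\,B_\alpha,\,\epsilon)=\frac{(|a_\alpha|^2,\ |b_\alpha|^2,\ 2\,\mathrm{Im}\,a^\dagger b)}{|a|^2+|b|^2},$$

and put $A=\sum_\alpha A_\alpha$.

These parameters follow from low-energy quantities. Write $|\widehat M_{12}|=\bar m\cos\psi$ and $|\widehat M_{13}|=\bar m\sin\psi$, so that $\bar m^2=\sum_i m_i^2|W_{1i}|^2$. Neglecting $|a|^2/|b|^2\sim10^{-5}$,

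$$K=\frac{m_c}{m_u}\,\frac{\bar m}{2m_*\cos\psi},\qquad |\epsilon|=\frac{m_{\rm CP}}{2m_*K},\qquad m_{\rm CP}\equiv\frac{2|a^\dagger b|}{M}, \tag{9}$$

$$(B_e,B_\mu,B_\tau)=(\sin^2\theta\cos^2\psi,\ \cos^2\theta\cos^2\psi,\ \sin^2\psi). \tag{10}$$

To bound $m_{\rm CP}$, let $\gamma=\widehat M_{12}\hat b$ be the first column of $\widehat M$. Equation (1) gives $\gamma^\dagger\widehat M\gamma^*=\sum_i m_i^3W_{1i}^{*2}$. Equation (7) writes the same quantity as a sum of two terms, of moduli $\bar m^2m_{\rm CP}$ and $m_1m_2m_3\tan^2\psi$. Hence

$$\bar m^2\,m_{\rm CP}\ \ge\ m_1m_2m_3\tan^2\psi-\Big|\sum_i m_i^3W_{1i}^2\Big|. \tag{11}$$

## IV. Baryogenesis from leptogenesis

### A. Kinetic equations for the pair

Put $z=M/T$ and measure densities in units of $T^3/6$. The equilibrium density of the pair is $N=(12/\pi^2)z^2\mathcal K_2(z)\le24/\pi^2$, where $\mathcal K_n$ are modified Bessel functions. We use the time variable $dt=Kz(\mathcal K_1/\mathcal K_2)\,dz$, and a prime denotes $d/dt$. Then

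$$N'=-\eta N,\qquad \eta=\frac1{Kz}.$$

Let $L_\alpha$ be the lepton number of flavor $\alpha$ minus one third of the baryon number. Let $\mu_\alpha$ be the sum of the doublet and Higgs chemical potentials, divided by $T$. When the second and third generation Yukawa interactions are in equilibrium [9],

$$\mu=CL,\qquad C=\frac1{2148}\begin{pmatrix}1017&36&36\\36&844&128\\36&128&844\end{pmatrix}.$$

The row sums of $C^{-1}$ are $\chi_\alpha=(100,109,109)/51$, with total $\chi\simeq6.235$. The final baryon asymmetry is $Y_B=-1.26\times10^{-3}\sum_\alpha L_\alpha$.

We use the nonrelativistic, momentum averaged density matrix equations [10,11], keeping the feedback of $\mu_\alpha$ on the heavy neutrinos. With $(G_\alpha)_{ij}=h_{i\alpha}^*h_{j\alpha}/(|a|^2+|b|^2)$, they are

$$\rho'=\frac{iy}{2}[\sigma_3,\rho]-\frac12\sum_\alpha\Big\{G_\alpha+G_\alpha^*,\ \rho-\frac N2\Big\}+\frac N2\sum_\alpha\mu_\alpha(G_\alpha-G_\alpha^*),$$

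$$L_\alpha'=\mathrm{Tr}[(G_\alpha-G_\alpha^*)\rho]-\frac N2\,\mu_\alpha\,\mathrm{Tr}(G_\alpha+G_\alpha^*).$$

For our pair, $\sum_\alpha(G_\alpha+G_\alpha^*)=1+\epsilon\sigma_1$ and $G_\alpha-G_\alpha^*=-(B_\alpha-A_\alpha)\sigma_2$. Write $2\rho=N+x+q\sigma_1-p\sigma_2$, since the $\sigma_3$ component decouples, and put $\xi=p/N$.

As $|\epsilon|\lesssim10^{-3}$, we work to first order in it. The asymmetry is odd in $\epsilon$, so the relative correction is of order $\epsilon^2$. The equations become

$$\begin{aligned}
x'&=-x-N',\\
q'&=-q-yp-\epsilon x,\\
p'&=yq+N\sum_\alpha[B_\alpha(\mu_\alpha-\xi)-A_\alpha(\mu_\alpha+\xi)],\\
L_\alpha'&=-N[B_\alpha(\mu_\alpha-\xi)+A_\alpha(\mu_\alpha+\xi)].
\end{aligned}\tag{12}$$

### B. Solution

Define $\bar y^2=y^2+4A$ and $S=\sum_\alpha\chi_\alpha^2/B_\alpha$. Assume $A\le y^2$ and $\bar y\le1$. Let the system start in equilibrium, without asymmetries, at some $z_0$ with $10^3/K\le z_0\le1$, and put $N_0=N(z_0)$. We prove that

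$$\boxed{\ \sum_\alpha L_\alpha(\infty)=-\epsilon\,\big[(1+\vartheta)\,y\,d(K\bar y^2)+\bar y\,\Delta\big]\ } \tag{13}$$

where

$$d(k)=\int_0^{N_0}dN\,\exp\Big[-k\int_0^N\frac{z(n)\,dn}{\chi+n}\Big],\qquad 0\le\vartheta\le\frac{\bar y^2}2,\qquad|\Delta|\le\frac{\sqrt{S/\chi}+2y}{\sqrt K}.$$

Here $z(n)$ is the inverse of the function $N(z)$. Throughout the proof, $\eta\le10^{-3}$.

*Departure from equilibrium.* The first equation in (12) gives $x\ge0$ and

$$\tfrac12(x^2/N)'=-(1-\eta/2)\,x^2/N+\eta x .$$

Also $\int\eta^2N\,dt\le(12/\pi^2K)\int_0^\infty z\mathcal K_1\,dz=6/(\pi K)$. Integration and the Cauchy–Schwarz inequality then give

$$\Big(\int\frac{x^2}N\,dt\Big)^{1/2}\le\frac{1.383}{\sqrt K}. \tag{14}$$

*Dissipation.* Define the nonnegative quantities

$$E=\frac12\Big[L^TCL+\frac{p^2+q^2}N\Big],\qquad D=N\sum_\alpha[B_\alpha(\mu_\alpha-\xi)^2+A_\alpha(\mu_\alpha+\xi)^2].$$

From (12),

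$$E'=-D-\frac{q^2}N-\frac{\epsilon xq}N+\frac\eta2\Big(N\xi^2+\frac{q^2}N\Big).$$

Put $\beta_\alpha=B_\alpha-A_\alpha$. Since $\sum_\alpha(A_\alpha+B_\alpha)=1$, we have $|\xi|\le|\beta\cdot\mu|+\sqrt{D/N}$. Moreover $(\beta\cdot\mu)^2\le2E\,\beta^TC\beta$, and $\beta^TC\beta\le\max_\alpha C_{\alpha\alpha}<0.474$. Therefore

$$\xi^2\le1.05\,(\beta\cdot\mu)^2+21D/N\le E+21D/N,$$

and so

$$(e^{N/2}E)'\le e^{N/2}\Big[-0.989\Big(D+\frac{q^2}N\Big)+\frac{|\epsilon xq|}N\Big].$$

Let $J_1^2=\int e^{N/2}D\,dt$ and $J_2^2=\int e^{N/2}(q^2/N)\,dt$. Integrating, with (14) and $e^{N_0/4}<1.837$, gives

$$J_1^2+J_2^2\le c_0J_2,\qquad c_0=2.57\,|\epsilon|/\sqrt K .$$

It follows that

$$J_1\le c_0/2,\qquad J_2\le c_0. \tag{15}$$

The function $E$ is also bounded, so $p$ and $q$ vanish as $N\to0$.

*The slow variable.* Put $\phi_\alpha=\mu_\alpha-\xi$ and

$$R=\sum_\alpha L_\alpha+p+yq=(\chi+N)\xi+\sum_\alpha\chi_\alpha\phi_\alpha+yq .$$

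Equations (12) give $R'=-\bar y^2N\xi-2N\sum_\alpha A_\alpha\phi_\alpha-y\epsilon x$. Eliminating $\xi$, with $w=\bar y^2N/(\chi+N)$,

$$R'=-wR-y\epsilon x+\mathcal F,\qquad \mathcal F=wyq+\sum_\alpha(w\chi_\alpha-2NA_\alpha)\phi_\alpha .$$

With $\Phi=\exp(-\int_t^\infty w\,dt)$, we obtain

$$\sum_\alpha L_\alpha(\infty)=R(\infty)=-y\epsilon\int\Phi x\,dt+\int\Phi\mathcal F\,dt .$$

For the first term, integration by parts and $N\,dt=-Kz\,dN$ give

$$\int\Phi(1-w)x\,dt=-\int\Phi N'\,dt=d(K\bar y^2).$$

Since $0\le w\le0.29\,\bar y^2$, this is the first term of (13), with the stated range of $\vartheta$.

For the second term, $\bar y^2\ge5A$ implies $NA_\alpha\le w\chi_\alpha$. Hence $|w\chi_\alpha-2NA_\alpha|\le w\chi_\alpha$, and

$$|\mathcal F|\le wy|q|+w\sqrt{SD/N}.$$

Now use $\int\Phi^2w\,dt\le\frac12$, $w/N\le\bar y^2/\chi$ and $wN\le0.69\,\bar y^2$. The Cauchy–Schwarz inequality gives

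$$\Big|\int\Phi\mathcal F\,dt\Big|\le\bar y\Big(\sqrt{\frac S{2\chi}}\,J_1+0.59\,y\,J_2\Big).$$

Together with (15), this is the bound on $\Delta$, and (13) is proved.

*A value of the dilution factor.* We have $z^2\mathcal K_2=\int_0^\infty k^2e^{-\sqrt{k^2+z^2}}\,dk$ and $\sqrt{k^2+z^2}\ge(z+\sqrt3\,k)/2$. Thus $N\le3.75\,e^{-z/2}$, and $\int_0^Nz\,dn\le2N\ln(10.2/N)$. As $N_0>1.2$,

$$d(\chi/2)\ge\int_0^{1.2}\Big(\frac N{10.2}\Big)^N dN\ge0.31. \tag{16}$$

The integrand is convex, so the midpoint rule with step $0.2$ gives a lower bound. Its six values are $0.630$, $0.347$, $0.221$, $0.153$, $0.113$ and $0.086$.

## V. Inverse hierarchy and baryon asymmetry

### A. Nearly diagonal form

Suppose $|\widehat M_{11}|\ge1$ meV. In this subsection we also allow CKM-like mixing of the third generation, $s\equiv(1-|V_{3\tau}|^2)^{1/2}\le0.043$. The ranges (2) then give $|W_{33}|^2\ge\omega=0.36$. Define

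$$\ell_1=\omega m_1-(1-\omega)m_3,\qquad \ell_2^2=\omega m_1^2+(1-\omega)m_3^2 .$$

Then

$$|X_{33}|\ge\frac{\ell_1}{m_1m_3},\qquad|m''|\ge\ell_1,\qquad|\widehat Mu|\ge\ell_2. \tag{17}$$

The first is the triangle inequality, and the second follows from $|\widehat M_{11}|\le m_2$. The third holds because $|u|\ge1$, while $u_3=0$ implies $|(W^Tu)_3|^2\le(1-\omega)|u|^2$.

Equation (6) now gives $M_1/M_2<0.02$, $M_2/M_3<10^{-4}$, $M_2<2\times10^{10}$ GeV and $M_3>10^{14}$ GeV. We assume that the heaviest state is not produced.

The standard expression for the asymmetry therefore applies (Eqs. (28), (35) and (37) of [8]). Let $n_2$ and $n_3$ be the unit flavor vectors of the second and third heavy neutrinos. Put $P_\alpha=|n_{2\alpha}|^2$ and

$$\epsilon_{2\alpha}=\bar\epsilon\ \mathrm{Im}[n_{2\alpha}^*n_{3\alpha}\,(n_2^\dagger n_3)],\qquad\bar\epsilon=\frac{3M_2}{16\pi v^2|X_{33}|}.$$

A subscript $\perp$ denotes the sum over $e$ and $\mu$. Then $Y_B/(1.37\times10^{-3})$ is the sum of the three flavor terms

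$$\epsilon_{2\tau}\,\kappa(K_2P_\tau),\qquad \frac{P_\alpha}{P_\perp}\epsilon_{2\perp}\,\kappa(K_2P_\perp)+\Big(\epsilon_{2\alpha}-\frac{P_\alpha}{P_\perp}\epsilon_{2\perp}\Big)\kappa(K_2P_\perp/2)\quad(\alpha=e,\mu),$$

each multiplied by a washout factor not exceeding one. The efficiency obeys $\kappa(k)\le(1-e^{-k})/k$, so $k\kappa\le1$ and $\sqrt k\,\kappa\le0.64$.

Since $|n_2^\dagger n_3|\le\sqrt{P_\tau}+s$, the $\tau$ term is at most $\bar\epsilon/K_2+0.64\,s\bar\epsilon/\sqrt{K_2}$.

For the other two terms, split the $e$–$\mu$ part of $n_3$ into components parallel and orthogonal to that of $n_2$. Their lengths satisfy $s_1^2+s_2^2\le s^2$, and they produce the first and second summands respectively. The total is at most

$$0.64\,(s_1+\sqrt2\,s_2)\,\bar\epsilon/\sqrt{K_2}\le0.64\sqrt3\,s\,\bar\epsilon/\sqrt{K_2}.$$

If $M_2<10^9$ GeV the three flavors evolve separately, and the same bound holds with $\sqrt2$ in place of $\sqrt3$. Using (17),

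$$|Y_B|\le1.37\times10^{-3}\,\frac{3m_c^2}{16\pi v^2}\,\frac{m_1m_3}{\ell_1\ell_2}\Big[\frac{m_*}{\ell_2}+1.75\,s\sqrt{\frac{m_*}{\ell_1}}\Big]\le3.5\times10^{-11}. \tag{18}$$

The middle expression increases with $m_3$. We evaluated it at $m_3=10$ meV, where $\ell_1=11.6$ meV and $\ell_2=31.1$ meV.

The standard expression drops the CP asymmetries that involve the lightest heavy neutrino. Here they are below $5\times10^{-9}$, because $M_1\le10^6$ GeV and its Dirac column has length at most $51\,m_u$. Even without washout they would add less than $10^{-11}$ to $Y_B$.

Successful leptogenesis thus requires $|\widehat M_{11}|<1$ meV. Equation (3) turns this into statement (a), and Eq. (5) turns it into statement (c).

### B. Offdiagonal form

Take $\theta\ge\theta_*$, $12^\circ\le\theta\le20^\circ$ and $5\le m_3\le10$ meV, with crossing phases. We bound the parameters of the pair uniformly over the ranges (2).

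First,

$$|W_{13}|\le s_{13}\cos\theta+s_{23}c_{13}\sin\theta\le0.4055 .$$

Next define $\tan\psi_0=|W_{23}/W_{33}|$. Then

$$\tan\psi_0\ge\frac{s_{23}\cos\theta-\tan\theta_{13}\sin\theta}{c_{23}},\qquad\cos\psi_0\ge c_{23}c_{13},$$

so $37.2^\circ\le\psi_0\le50.5^\circ$.

Equation (1) gives $\sum_j\widehat M_{1j}W_{j3}^*=m_3W_{13}$. Also $\bar m^2\ge m_1^2(1-|W_{13}|^2)$. Hence

$$|\sin(\psi-\psi_0)|\le\frac{m_3|W_{13}|}{m_1(1-|W_{13}|^2)}\le0.097,\qquad 31.6^\circ\le\psi\le56.1^\circ .$$

Equations (9) and (10) now give

$$9800\le K\le17000,\qquad S\le320,\qquad M\simeq(0.9\text{–}1.6)\times10^7\text{ GeV}.$$

The two singular values of $(ab^T+ba^T)/M$ sum to $2|a||b|/M$. By (7), this sum is at most $m_1+m_2+|m'|\le140$ meV. Therefore

$$4KA\simeq\frac1K\Big(\frac{|a||b|}{Mm_*}\Big)^2\le0.43 .$$

With crossing phases, $|W_{12}|^2\le1/2$ and

$$\Big|\sum_i m_i^3W_{1i}^2\Big|=\Big|(m_1^2-m_3^2)\,m_3|W_{13}|^2-(m_2^2-m_1^2)\,m_2|W_{12}|^2\Big|\le(396\text{ meV}^2)\,m_3 ,$$

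because each of the two positive terms obeys this bound. Equation (11), with $\tan^2\psi\ge0.378$ and $\bar m\le m_2$, then yields

$$m_{\rm CP}\ge0.214\,m_3 .$$

Finally, choose the splitting so that $K\bar y^2=\chi/2$. Then $\bar y\sqrt K=1.766$, $y\sqrt K\ge1.639$ and $|\Delta|\le0.073$. Equations (13) and (16) give

$$|Y_B|\ge1.26\times10^{-3}\,\frac{m_{\rm CP}}{2m_*K^{3/2}}\,(1.639\times0.31-1.766\times0.073)\ge2.1\times10^{-11}\,\frac{m_3}{\text{meV}}. \tag{19}$$

This exceeds the observed value for every $m_3\ge5$ meV. The sign of $\epsilon$ is free, and $Y_B$ is continuous in $y$ and vanishes at $y=0$. The observed value is therefore attained, which proves statement (b).

Equation (19) combines all the worst cases. Typical values are $m_{\rm CP}\simeq m_3\tan^2\psi\simeq10$ meV and $K\simeq1.4\times10^4$, for which its first inequality gives $|Y_B|\gtrsim10^{-9}$.

The observed value is then also reached at a larger splitting, where washout erases the initial conditions. This can be estimated from the quasi-stationary solution of (12), $\mu_\alpha\simeq\xi\simeq-\epsilon/(yKz)$. It freezes out at the value $z_B$ defined by $Ky^2z_BN(z_B)\simeq\chi$, so that

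$$|Y_B|\simeq1.26\times10^{-3}\,\frac{\chi\,|\epsilon|}{yKz_B}. \tag{20}$$

For the typical values, the observed asymmetry corresponds to $y\simeq0.2$ and $z_B\simeq11$, that is $\Delta M/M\simeq4\times10^{-8}$.

## VI. Discussion

Quark-lepton symmetry is compatible with leptogenesis in the inverse hierarchy, provided the Dirac mixing reaches the threshold (4). This threshold is $15.4^\circ$ near the best fit and $12.8^\circ$ at the second point of the table.

The second point has $\sum m_i<0.11$ eV. With $\theta=13^\circ$ it satisfies the SO(10)-inspired conditions of [8], with Dirac masses equal to the up quark masses. The normal ordering prediction of [7,8] thus depends on excluding the crossing.

For the inverse hierarchy, the prediction $M_{ee}\sim10^{-4}$–$10^{-3}$ eV of [3] is replaced by

$$16\text{ meV}\lesssim|M_{ee}|\lesssim24\text{ meV}\quad(\theta\le13^\circ),\qquad|M_{ee}|\lesssim34\text{ meV}\quad(\theta\le20^\circ).$$

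Oscillation data alone would allow values up to about 50 meV. Here $M_R$ is offdiagonal in its 1–2 block, whereas in [3] it is the 33 element that is suppressed.

The crossing was identified in [4] and appears for quasi-degenerate light neutrinos in [12]. The suppression of the washout from $K$ to $Ky^2$ is due to Blanchet, Hambye and Josse-Michaux [13]. What we add is the solution (13) with its error bound, the phase-independent limit (18), and the proof that the threshold separates failure from success.

The washout suppression is essential for this. A resonant asymmetry [14] combined with ordinary washout replaces $1/y$ in (20) by about $y/(1+y^2)$. That gives at most about $10^{-11}$ for the typical values and scales as $(m_u/m_c)^2$. At fixed $K\bar y^2$, Eq. (13) instead scales as $(m_u/m_c)^{3/2}$. Sections III B and IV do not use the mass ordering, so they apply to the normal hierarchy as well.

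The result has several limits.

- The bounds hold for the stated kinetic equations. They do not control relativistic corrections, scatterings, running, residual $e$–$\mu$ coherence or partial equilibration of first generation Yukawa interactions. We expect effects of tens of percent. These could matter in the worst corner of (19), but not at typical points, where the margin is a factor of ten.
- We have not proved success for $m_3<5$ meV, nor decided the strip of about one degree below $\theta_*$.
- The required degeneracy is a tuning when viewed from low energy. In the form (8) it is protected by an approximate lepton number, as in [13].
- Present oscillation and cosmological data disfavor the inverse hierarchy [8]. Should it be established, the range of $M_{ee}$ above would directly test leptogenesis with quark-lepton symmetry.

## References

[1] P. Minkowski, Phys. Lett. B 67, 421 (1977); T. Yanagida, KEK report 79-18, p. 95 (1979); M. Gell-Mann, P. Ramond and R. Slansky, in *Supergravity* (North-Holland, 1979); R. N. Mohapatra and G. Senjanović, Phys. Rev. Lett. 44, 912 (1980).

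[2] M. Fukugita and T. Yanagida, Phys. Lett. B 174, 45 (1986).

[3] D. Falcone, hep-ph/0204335.

[4] E. Kh. Akhmedov, M. Frigerio and A. Yu. Smirnov, hep-ph/0305322.

[5] P. Di Bari and A. Riotto, arXiv:0809.2285; arXiv:1012.2343.

[6] P. Di Bari, L. Marzola and M. Re Fiorentin, arXiv:1411.5478.

[7] P. Di Bari and X. Hu, arXiv:2507.06144.

[8] P. Di Bari and X. Hu, arXiv:2611.16604.

[9] E. Nardi, Y. Nir, E. Roulet and J. Racker, hep-ph/0601084.

[10] B. Garbrecht, F. Gautier and J. Klarić, arXiv:1406.4190.

[11] J. Klarić, M. Shaposhnikov and I. Timiryasov, arXiv:2103.16545.

[12] K. A. Hochmuth and W. Rodejohann, hep-ph/0607103.

[13] S. Blanchet, T. Hambye and F.-X. Josse-Michaux, arXiv:0912.3153.

[14] A. Pilaftsis and T. E. J. Underwood, hep-ph/0309342.
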